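\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mechanism}[theorem]{Mechanism}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Truthful Fair Division with Few Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We ask how many cuts are needed to divide a cake fairly among $k$
  players when the mechanism must be truthful in expectation. The
  standard mechanism needs $k(k-1)$ cuts. We show that $2k+1$ suffice,
  for arbitrary non-atomic measures and with every player receiving
  exactly $1/k$ in every outcome. This follows from a general theorem:
  any mechanism can be made free of risk for truthful players, without
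  changing anyone's incentives, using at most $2k+2$ cuts more than it
  makes on average. In particular, super-fair division can be achieved
  truthfully in every outcome with $2k+2$ cuts.

  We then consider connected slices. Here no mechanism that is truthful
  in expectation is fair in every outcome, for any $k\ge2$. However,
  there is one that always gives each player a single interval worth at
  least $1/(50k)$, and it asks only $O(k^2)$ queries.
\end{abstract}

\section{Introduction}
A cake is to be divided among $k$ players, each of whom has her own
measure of the value of its parts. Two things are commonly asked of the
division besides fairness: that nobody should profit by lying, and that
the players should receive usable slices rather than crumbs. Each demand
is well understood on its own. Fair divisions into $k$ intervals exist,
but the procedures that find them can be manipulated. Truthful
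randomized mechanisms exist, but they cut the cake into many small
pieces.

In this paper we show that the two demands are compatible, up to a
constant factor either in the number of cuts or in the value received.

\subsection{Background}
A division is {\em fair} (or proportional) if each player values her
slice at no less than $1/k$ of the cake, and {\em super-fair} if all
these inequalities are strict. Dubins and Spanier \cite{DS} showed that
a moving knife finds a fair division with $k-1$ cuts, and that
super-fair divisions exist unless all the measures are equal.

A partition into $k$ slices is {\em perfect} if every player values
every slice at exactly $1/k$. By Alon's necklace theorem \cite{Alon},
one exists with $k(k-1)$ cuts. This number is necessary when the
measures are supported on disjoint intervals, since each of these must
then be cut into $k$ parts.

\subsubsection{Truthfulness}
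Mossel and Tamuz \cite{MT} and Chen et al.\ \cite{CLPP} observed that
handing out the slices of a perfect partition in random order is fair in
every outcome and {\em truthful in expectation}: no lie raises the
expected value of a player's slice. Mossel and Tamuz also gave a
mechanism which is truthful in this sense and super-fair on average,
although not in every outcome. Br\^anzei and Miltersen \cite{BM} gave a
finite protocol based on approximately perfect partitions.

Randomization is hard to avoid. Bu, Song and Tao \cite{BST} proved that
no deterministic mechanism for two players is both truthful and fair.
Menon and Larson \cite{ML} proved that if slices must be connected, then
deterministic truthful mechanisms cannot be even approximately fair.

For indivisible goods, much recent work asks what a mechanism that is
truthful in expectation can guarantee in every outcome
\cite{BT,BFM,MTW}. The method there is to choose truthful marginal
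probabilities first, and then to look for a good lottery with these
marginals. We follow the same method. For the cake, we know of no
earlier mechanism that is truthful in expectation and always fair with
$O(k)$ cuts, or always fair up to a constant factor with connected
slices.

\subsection{Our Results}

\subsubsection{Exact Fairness}
Our main result, Theorem~\ref{thm:main}, applies to any lottery over
divisions. It produces a second lottery which gives each part of the
cake to each player with the same probability as the first, but in which
the value of each player's slice, by her declared measure, is constant.
If the first lottery makes $c$ cuts on average, then the second never
makes more than $c+2k+2$.

It is therefore enough to design mechanisms that behave well on average.
We obtain the following three, all truthful in expectation, with
guarantees that hold in every outcome.
\begin{itemize}
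\item A mechanism that gives every player exactly $1/k$ with $2k+1$
  cuts. Among mechanisms which, like that of the perfect partition,
  ignore the declarations on average, $2k-2$ cuts are necessary.
\item A mechanism that is super-fair whenever the measures are not all
  equal, with $2k+2$ cuts.
\item A mechanism whose Nash welfare is at least $1/e$ times that of the
  best connected division, with $3k+1$ cuts.
\end{itemize}

The proof rests on the Hobby--Rice theorem \cite{HR}. The idea of
halving repeatedly while keeping the number of pieces bounded, and then
passing to a limit, is due to Stromquist and Woodall \cite{SW}, who used
it to construct a single set on which several measures agree. We halve a
long list of divisions instead, so that the cuts of one halving are
shared by the whole list.

\subsubsection{Connected Slices}
We show that for every $k\ge2$, truthfulness in expectation is
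incompatible with giving each player a fair interval in every outcome
(Theorem~\ref{thm:impossible}). The number of cuts needed for truthful
fair division thus lies between $k$ and $2k+1$.

In contrast with the deterministic case, only a constant factor is lost.
Theorem~\ref{thm:connected} gives a mechanism which is exactly truthful
in expectation, always gives each player an interval worth at least
$1/(50k)$, and learns about the measures through $O(k^2)$ cut and
evaluation queries. It may discard part of the cake.

We note the limits of these results. The mechanisms of
Section~\ref{sec:few} are existential, as is that of the perfect
partition, and unlike it they need not be envy-free. We do not close the
gap between $k$ and $2k+1$, nor do we settle the question, left open in
\cite{BST}, of deterministic truthful fair division among three or more
players.

\section{Truthful Mechanisms with Few Cuts}
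\label{sec:few}
\subsection{Divisions and Lotteries}
The cake is $[0,1)$, and there are $k\ge2$ players. The true measures
$\mu_1,\ldots,\mu_k$ and the declared measures $\nu_1,\ldots,\nu_k$ are
non-atomic Borel probability measures.

A {\em division} is specified by points
$0=x_0\le x_1\le\cdots\le x_{n+1}=1$ and a label in $\{0,1,\ldots,k\}$
for each interval $[x_j,x_{j+1})$. The slice $C_i$ of player $i$ is the
union of the intervals labelled $i$, and those labelled $0$ are
discarded. We also view a division as a right-continuous step function
from the cake to the labels. Its {\em cuts} are its discontinuities.

Let $\D_n$ be the compact space of such specifications with $n$ interior
points. Every division with at most $n$ cuts is represented in $\D_n$.
Let $\D$ be the disjoint union of the spaces $\D_n$. For each non-atomic
$\mu$, the value $\mu(C_i)$ is a bounded continuous function on $\D$. A
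{\em lottery} is a Borel probability measure on $\D$, and a
{\em mechanism} assigns a lottery to each profile of declarations. From
now on {\em truthful} means truthful in expectation: whatever the others
declare, player $i$ maximizes $\E[\mu_i(C_i)]$ by declaring $\mu_i$.

\begin{definition}
  Lotteries $P$ and $Q$ are {\em equivalent} if
  $\E_P[\mu(C_i)]=\E_Q[\mu(C_i)]$ for every player $i$ and every
  non-atomic probability measure $\mu$.
\end{definition}

Replacing each lottery of a truthful mechanism by an equivalent one
leaves it truthful. Also, if $P$ discards nothing then neither does $Q$,
as one sees by taking $\mu$ to be Lebesgue measure.

\subsection{Removing Risk}
\begin{theorem}
  \label{thm:main}
  Let $\nu_1,\ldots,\nu_k$ be non-atomic probability measures, and let
  $P$ be a lottery whose expected number of cuts is $c<\infty$. Then
  there is an equivalent lottery $Q$, every outcome of which satisfies
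  \[
    \nu_i(C_i)=\E_P[\nu_i(C_i)]\qquad\mbox{for all $i$,}
  \]
  and has at most $\lfloor c\rfloor+2k+2$ cuts. If $c=0$ then $2k+1$
  cuts suffice.
\end{theorem}

Suppose we apply this to a truthful mechanism, at every profile of
declarations. Then a truthful player receives her expected value with
certainty, and a lie yields a lottery whose mean is no higher. By
Jensen's inequality, the new mechanism is truthful for all risk averse
players too.

We use the following form of the Hobby--Rice theorem.

\begin{theorem}[\cite{HR}]
  \label{thm:hr}
  Given $N$ finite non-atomic signed measures on a bounded interval,
  there is a right-continuous function $s$ with values in $\{-1,1\}$
  and at most $N$ sign changes whose integral against each of them is
  zero.
\end{theorem}

The next lemma is the main step. Note that the number of cuts it adds
does not depend on the length of the list.

\begin{lemma}
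  \label{lem:halve}
  Let $L$ be a list of $2n$ divisions with a total of $M$ cuts. Then
  there are lists $L^+$ and $L^-$, of $n$ divisions each, such that:
  \begin{enumerate}
  \item[(i)] For each point $y$ and player $i$, the number of divisions
    giving $y$ to $i$ is the same in $L$ as in $L^+$ and $L^-$ together.
  \item[(ii)] For each $i$, the sum of $\nu_i(C_i)$ over $L^+$ equals
    its sum over $L^-$.
  \item[(iii)] Each of $L^+$ and $L^-$ has a total of at most $M/2+k+1$
    cuts.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Arrange $L$ in pairs $(a_j,b_j)$, $j=1,\ldots,n$, and take a copy of
  the cake for each pair. Wherever $a_j$ or $b_j$ has a cut, open copy
  $j$ just to the left of that point and insert a half-open interval of
  length one, which we call a {\em spacer}. On this spacer let
  $\alpha=1$ if $a_j$ has a cut at that point, and $\alpha=0$
  otherwise. Define $\beta$ in the same way for $b_j$. Thus
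  $\int(\alpha+\beta)=M$, where the integral is over all spacers.

  Lay the $n$ enlarged copies end to end to form one interval, and
  define $k+1$ signed measures on it. For $i=1,\ldots,k$, the measure
  $\lambda_i$ vanishes on the spacers, and on copy $j$ it has density
  $\one[a_j=i]-\one[b_j=i]$ with respect to $\nu_i$. The measure
  $\lambda_0$ vanishes off the spacers, and on them it has density
  $\alpha-\beta$ with respect to length. Let $s$ be the function given
  by Theorem~\ref{thm:hr}, with at most $k+1$ sign changes.

  For a point $y$ of the cake, consider the value of $s$ at the point
  $y$ of copy $j$. Set
  \[
    \big(d_j^+(y),d_j^-(y)\big)=
    \begin{cases}
      \big(a_j(y),b_j(y)\big)&\mbox{if $s=1$,}\\
      \big(b_j(y),a_j(y)\big)&\mbox{if $s=-1$.}
    \end{cases}
  \]
  These are divisions, and we let $L^\pm=(d_1^\pm,\ldots,d_n^\pm)$.
  Property (i) is immediate. The difference between the two sums in (ii)
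  is $\int s\,d\lambda_i=0$.

  To prove (iii) for $L^+$, define $g$ on the spacers to be $\alpha$
  where $s=1$ and $\beta$ where $s=-1$. Then
  \[
    \int g=\frac12\int(\alpha+\beta)+\frac12\int s\,d\lambda_0=\frac M2.
  \]
  Suppose that $d_j^+$ has a cut at $y$. Let $Z$ be the closure of the
  spacer at $y$ in copy $j$, or the point $y$ of that copy if there is
  no spacer there. Different cuts give disjoint sets $Z$, so at most
  $k+1$ cuts have a sign change of $s$ in their $Z$. For any other cut,
  $s$ is constant in a neighborhood of $Z$, so $d_j^+$ agrees near $y$
  with $a_j$ (if $s=1$) or with $b_j$ (if $s=-1$). That division
  therefore has a cut at $y$, and so there is a spacer at $y$ on which
  $g$ is identically one. Hence there are at most $\int g=M/2$ cuts of
  this second kind. The argument for $L^-$ is symmetric.
\end{proof}

\begin{proposition}
  \label{prop:dyadic}
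  Let $P$ be the uniform distribution on a list of $2^t$ divisions, with
  $c$ cuts on average. Then there is an equivalent, finitely supported
  lottery, every outcome of which has $\nu_i(C_i)=\E_P[\nu_i(C_i)]$ for
  all $i$ and has strictly fewer than $c+2k+2$ cuts.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:halve}, toss a fair coin to choose between $L^+$
  and $L^-$, and repeat with the chosen list. After $t$ rounds a single
  division remains, and this is the outcome.

  By (i), for any measure $\mu$ the average of $\mu(C_i)$ over the list
  is preserved in expectation in each round. This gives equivalence. By
  (i) and (ii), the average of $\nu_i(C_i)$ is preserved exactly,
  whichever way the coin falls. The initial list has $2^tc$ cuts, and so
  by (iii) the final division has at most
  \[
    c+(k+1)\left(1+\frac12+\cdots+\frac1{2^{t-1}}\right)<c+2k+2.\qedhere
  \]
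\end{proof}

Theorem~\ref{thm:main} follows by approximating $P$ with lists. This is
done in Appendix~\ref{app:limit}.

\subsection{Truthful Mechanisms}
\subsubsection{Fair division}
By the {\em random dictatorship} we mean the lottery that gives the whole
cake to a uniformly chosen player. It makes no cuts.

\begin{mechanism}
  \label{mech:fair}
  Apply Theorem~\ref{thm:main} to the declared measures and the random
  dictatorship, and draw a division from the resulting lottery.
\end{mechanism}

\begin{theorem}
  Mechanism~\ref{mech:fair} is truthful. It always divides the whole
  cake with at most $2k+1$ cuts, and a truthful player always receives
  exactly $1/k$.
\end{theorem}

\begin{proof}
  By equivalence, $\E[\mu_i(C_i)]=1/k$ regardless of the declarations.
  The other claims are those of Theorem~\ref{thm:main} with $c=0$.
\end{proof}

The same proof applies when the players have unequal entitlements: choose
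the dictator with probabilities equal to the entitlements. In that
setting $2k-2$ cuts may be necessary even without any requirement of
truthfulness \cite{SH}, so the bound is optimal to within three cuts.

For equal entitlements we have a similar lower bound within a natural
class. Call a mechanism {\em flat} if its lottery is always equivalent to
the random dictatorship. Mechanism~\ref{mech:fair} is flat, as is the
mechanism of the perfect partition.

\begin{proposition}
  \label{prop:flat}
  A flat mechanism that is fair in every outcome makes, on some profile,
  at least $2k-2$ cuts on average.
\end{proposition}

\begin{proof}
  Let $\nu_i$ be uniform on $I_i=[(i-1)/k,i/k)$. Since $\nu_i(C_i)$ has
  mean $1/k$ and is never less, it equals $1/k$ almost surely. Let $A_i$
  be the event that $C_i$ contains an initial segment of $I_i$, and
  $B_i$ the event that it contains a final segment. As
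  $0<\nu_i(C_i)<1$, the interior of $I_i$ contains at least
  $2-\one_{A_i}-\one_{B_i}$ cuts.

  If $\mu$ is uniform on the initial segment of $I_i$ of length
  $\delta$, then $\E[\mu(C_i)]=1/k$, and $\mu(C_i)\to\one_{A_i}$ as
  $\delta\to0$. So $A_i$ has probability $1/k$, and likewise $B_i$.
  Summing over $i$ gives $k(2-2/k)=2k-2$ cuts on average.
\end{proof}

\subsubsection{Super-fair division}
Let $\mathcal{Q}$ be the countable set of divisions that have rational
cuts and discard nothing. Mossel and Tamuz \cite{MT} proved that if
$\nu_1,\ldots,\nu_k$ are not all equal, then some division in
$\mathcal{Q}$ is super-fair.

Fix a distribution $D$ which gives positive probability to each element
of $\mathcal{Q}$ and makes less than one cut on average. For example,
enumerate the elements that have cuts, give the $j$th of them probability
$2^{-j-1}$ divided by its number of cuts, and spread the remaining
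probability evenly over the divisions with no cuts. The lottery $P$ below
is that of \cite{MT}, with the random dictatorship in place of the
perfect partition.

\begin{mechanism}
  \label{mech:super}
  Let $P$ be the following lottery: draw a division from $D$, keep it if
  it is super-fair by the declared measures, and otherwise use the random
  dictatorship. Apply Theorem~\ref{thm:main} to $P$, and draw from the
  resulting lottery.
\end{mechanism}

\begin{theorem}
  Mechanism~\ref{mech:super} is truthful, and always divides the whole
  cake with at most $2k+2$ cuts. A truthful player always receives at
  least $1/k$, and always receives more than $1/k$ if the declared
  measures are not all equal.
\end{theorem}

\begin{proof}
  We first examine $P$. Fix the draw from $D$ and the declarations of
  the players other than $i$. If one of them values her slice at $1/k$
  or less, then player $i$ expects $1/k$ whatever she declares.
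  Otherwise her declaration selects either $\mu_i(C_i)$ or an expected
  $1/k$, and the truth selects the larger. So $P$ is truthful, and a
  truthful player expects at least $1/k$. If the declared measures are
  not all equal then a super-fair division is drawn with positive
  probability, and she expects more. Finally, $P$ makes less than one
  cut on average, so Theorem~\ref{thm:main} applies with
  $\lfloor c\rfloor=0$.
\end{proof}

\subsubsection{Efficient division}
The {\em Nash welfare} of a division is the geometric mean of the values
$\mu_i(C_i)$. We combine Theorem~\ref{thm:main} with the partial
allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG}, whose short
analysis we repeat for our setting.

Fix $m\ge0$. Let $\mathcal{U}$ be the set of vectors
$(\E[\nu_j(C_j)])_{j}$ obtained from lotteries on $\D_m$. It is compact
and convex. Let $V\in\mathcal{U}$ maximize $\prod_jV_j$, and set
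\[
  R_i=\max_{W\in\mathcal{U}}\prod_{j\ne i}W_j,\qquad
  f_i=\frac1{R_i}\prod_{j\ne i}V_j.
\]

\begin{mechanism}
  \label{mech:nash}
  Let $P$ be the following lottery: draw from a lottery on $\D_m$ that
  attains $V$, and then, independently, discard the slice of each player
  $i$ with probability $1-f_i$. Apply Theorem~\ref{thm:main} to $P$, and
  draw from the resulting lottery.
\end{mechanism}

\begin{proposition}
  Mechanism~\ref{mech:nash} is truthful and makes at most $m+2k+2$ cuts.
  If the players are truthful then, in every outcome, player $i$
  receives at least $V_i/e\ge1/(ek)$, and the Nash welfare is at least
  $1/e$ times that of any division with $m$ cuts.
\end{proposition}

\begin{proof}
  The expected utility of player $i$ under $P$ is
  \[
    \frac1{R_i}\,\E[\mu_i(C_i)]\prod_{j\ne i}\E[\nu_j(C_j)],
  \]
  with expectations taken before discarding. The number $R_i$ does not
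  depend on $\nu_i$, and declaring $\mu_i$ makes the mechanism maximize
  the remaining product. This proves truthfulness.

  The first order condition at $V$ is that $\sum_jW_j/V_j\le k$ for all
  $W\in\mathcal{U}$. Giving the whole cake to $i$ shows that
  $V_i\ge1/k$. The inequality of arithmetic and geometric means shows
  that $1/f_i\le(k/(k-1))^{k-1}\le e$. So a truthful player expects
  $f_iV_i\ge V_i/e$ under $P$. Discarding a slice adds no cuts, so
  Theorem~\ref{thm:main} applies with $c\le m$.
\end{proof}

\section{Connected Slices}
We now require each $C_i$ to be a single interval. Discarding is allowed.

\subsection{Fair division}
\begin{theorem}
  \label{thm:impossible}
  For every $k\ge2$, no truthful mechanism gives each player, in every
  outcome, an interval worth at least $1/k$ by her declared measure.
\end{theorem}

\begin{proof}
  Suppose there is such a mechanism. Let $\rho$ be the uniform
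  probability measure on $Y=[\frac1{3k},\frac2{3k})$. A player {\em of
    type $a\ge0$} has the measure $(\mathrm{Leb}+a\rho)/(1+a)$. Write
  $(a,b)$ for the profile in which player 1 declares type $a$, player 2
  declares type $b$, and all others declare type $0$. Let $\ell_i$ be
  the length of $C_i$ and let $r_i=\rho(C_i)$. Fairness for a player of
  type $a_i$ reads
  \begin{equation}
    \label{eq:fair}
    \ell_i+a_ir_i\ge(1+a_i)/k.
  \end{equation}

  We claim that if $0<a\le\frac1{6k}$ and $0\le b<a/k$, then player 1
  receives $Y$ in every outcome at $(a,b)$. By \eqref{eq:fair} we have
  $\ell_i\ge1/k-a_i$, so the discarded length is at most
  $a+b<\frac1{3k}$. The leftmost slice therefore begins before
  $\frac1{3k}$ and has length at least $\frac5{6k}$, and so it contains
  $Y$. Thus one of the $r_i$ is one and the others are zero. Summing
  \eqref{eq:fair} over the players gives $ar_1+br_2\ge(a+b)/k>b$, which
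  forces $r_1=1$.

  Now take $a=\frac1{6k}$ and $b=a/(2k)$. At $(a,b)$ we have $r_2=0$,
  and so $\ell_2\ge(1+b)/k$. A second player of type $0$ can declare
  type $b$, and hence truthfulness gives $\E[\ell_2]\ge(1+b)/k$ at
  $(a,0)$. Each player after the second receives length at least $1/k$,
  and so $\E[\ell_1]\le(1-b)/k$ at $(a,0)$.

  If player 1, of type $a$, instead declares type $a'=b/(2k)$, then by
  the claim she still receives all of $Y$, and now
  $\ell_1\ge1/k-a'>(1-b)/k$. This lie is profitable, a contradiction.
\end{proof}

A fair division with $k-1$ cuts gives each player one interval. Hence
every truthful mechanism that is always fair sometimes makes $k$ cuts or
more.

\subsection{Approximately fair division}
Each player will choose a region of the cake from a menu determined by
the others. The region is split into intervals, one of which she receives
at random. The more of the cake she chooses, the lower the probability
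with which she receives each point. As in \cite{CGG}, this loss serves as
a payment, and it deters her from choosing parts of little value.

To keep the players' intervals disjoint we use a theorem of Aharoni,
Berger and Ziv. In a graph whose vertices are partitioned into blocks, an
{\em independent transversal} is an independent set containing exactly
one vertex of each block.

\begin{theorem}[\cite{ABZ}; see {\cite[Theorem 2]{GHH}}]
  \label{thm:abz}
  Suppose that every block has $b$ vertices and that the maximum degree
  is at most $b/2$. Then for any real weights on the vertices there is
  an independent transversal whose weight is at least $1/b$ times the
  total weight.
\end{theorem}

By the separating hyperplane theorem, it follows that there is a random
independent transversal containing each vertex with probability exactly
$1/b$.

Let $q=k-1$. The {\em marks} of player $j$ are $117q-1$ points, chosen by
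a fixed rule, that divide the cake into $117q$ intervals of equal
$\nu_j$-measure.

\begin{definition}
  List the $117q^2-q$ marks of the players other than $i$ in
  non-decreasing order, with multiplicity. Cut the cake at the entries in
  positions $13q,\,26q,\ldots,(9q-1)\cdot13q$. The resulting $9q$
  half-open intervals, some possibly empty, are the {\em cells} of
  player $i$.
\end{definition}

The cells of $i$ do not depend on $\nu_i$. The interior of a cell $K$
contains fewer than $13q$ entries of the list, and if $t_j$ of these
belong to player $j$ then $\nu_j(K)\le(t_j+1)/(117q)$. Therefore
\begin{equation}
  \label{eq:cell}
  \sum_{j\ne i}\nu_j(K)\le\frac{13q+q}{117q}=\frac{14}{117}.
\end{equation}

\begin{mechanism}
  \label{mech:connected}
  For each player $i$, choose a set $S_i$ of her cells that maximizes
  \[
    \frac{\nu_i(\bigcup S_i)}{16q+|S_i|}.
  \]
  Let $U_i$ be the maximum and let $N_i=16q+|S_i|$. Partition
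  $\bigcup S_i$ into $N_i$ intervals, her {\em candidates}, each
  contained in one of her cells and of $\nu_i$-measure at least $U_i/2$.
  Give each player one of her candidates at random, in such a way that
  the chosen intervals are always disjoint and each candidate of $i$ is
  chosen with probability $1/N_i$.
\end{mechanism}

The next two lemmas show that this can be done. Choosing all the cells
shows that
\begin{equation}
  \label{eq:U}
  U_i\ge\frac1{25q},\qquad\mbox{and hence}\qquad N_iU_i\ge\frac{16}{25}.
\end{equation}

\begin{lemma}
  \label{lem:chop}
  The partition into candidates exists.
\end{lemma}

\begin{proof}
  Each cell in $S_i$ has measure $v\ge U_i$, for otherwise removing it
  would increase the ratio being maximized. Cut it into
  $\lceil v/U_i\rceil$ intervals of equal measure. Each has measure at
  least $U_i/2$, and in total there are at least
  $\nu_i(\bigcup S_i)/U_i=N_i$ of them. Since $|S_i|\le N_i$, we can
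  merge neighbors within cells until exactly $N_i$ remain.
\end{proof}

\begin{lemma}
  \label{lem:pack}
  The random choice of disjoint candidates exists.
\end{lemma}

\begin{proof}
  Let $b=\prod_jN_j$. Form a graph with $b/N_j$ vertices for each
  candidate of each player $j$. The $b$ vertices of a player form a
  block. Join two vertices of different players if their intervals
  intersect.

  Let $I$ be a candidate of $i$, and let $j\ne i$. At most
  $2\nu_j(I)/U_j$ candidates of $j$ are contained in $I$, and at most two
  others intersect it. Since $I$ lies in a cell of $i$, it follows from
  \eqref{eq:cell} and \eqref{eq:U} that a vertex representing $I$ has
  degree at most
  \[
    b\sum_{j\ne i}\left(\frac2{N_j}+\frac{2\nu_j(I)}{N_jU_j}\right)
    \le b\left(\frac18+\frac{25}8\cdot\frac{14}{117}\right)
    =\frac{467}{936}\,b<\frac b2.
  \]
  By Theorem~\ref{thm:abz} there is a random independent transversal
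  containing each vertex with probability $1/b$. It selects disjoint
  intervals, and selects each candidate of $j$ with probability
  $(b/N_j)/b=1/N_j$.
\end{proof}

\begin{theorem}
  \label{thm:connected}
  Mechanism~\ref{mech:connected} is truthful. In every outcome a
  truthful player receives a single interval worth at least
  $1/(50(k-1))$ to her, whatever the others declare. The mechanism reads
  the declared measures only through $O(k^2)$ cut and evaluation queries.
\end{theorem}

\begin{proof}
  The candidates of player $i$ partition $\bigcup S_i$ and are equally
  likely, so her expected utility is
  \[
    \frac{\mu_i(\bigcup S_i)}{16q+|S_i|}.
  \]
  Her cells do not depend on her declaration, and by declaring $\mu_i$
  she obtains a set $S_i$ that maximizes this expression. When she does
  so, each of her candidates is worth at least $U_i/2\ge1/(50q)$ to her.

  Each player is asked $117q-1$ cut queries for her marks, $9q$
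  evaluation queries for her cells, and at most $N_i+|S_i|\le34q$ cut
  queries in Lemma~\ref{lem:chop}. The graph of Lemma~\ref{lem:pack} is
  determined by the answers.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:main}}
\label{app:limit}
Draw divisions $a_1,a_2,\ldots$ independently from $P$, and let $P_t$ be
the uniform distribution on the list of the first $2^t$. The space $\D$
is separable and metrizable, so by Varadarajan's theorem \cite{Var}, $P_t$
converges weakly to $P$ almost surely. By the law of large numbers, the
average number of cuts $c_t$ under $P_t$ converges almost surely to $c$.
If $c=0$ then almost surely $c_t=0$ for all $t$. Fix a sequence with these
properties.

Let $Q_t$ be the lottery obtained from $P_t$ by
Proposition~\ref{prop:dyadic}. Set $m=2k+1$ if $c=0$, and
$m=\lfloor c\rfloor+2k+2$ otherwise. The outcomes of $Q_t$ have strictly
fewer than $c_t+2k+2$ cuts, and $c_t<\lfloor c\rfloor+1$ for large $t$.
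So for large $t$ they have at most $m$ cuts, and we may regard $Q_t$ as a
lottery on $\D_m$. As this space is compact, a subsequence of the $Q_t$
converges weakly to a lottery $Q$ on $\D_m$. All limits below are taken
along this subsequence.

For each non-atomic $\mu$ the function $\mu(C_i)$ is bounded and
continuous, and so
\[
  \E_Q[\mu(C_i)]=\lim\E_{Q_t}[\mu(C_i)]
  =\lim\E_{P_t}[\mu(C_i)]=\E_P[\mu(C_i)].
\]
Thus $Q$ is equivalent to $P$. Let $u_i=\E_P[\nu_i(C_i)]$. Under $Q_t$
the value $\nu_i(C_i)$ is the constant $\E_{P_t}[\nu_i(C_i)]$, and
therefore
\[
  \E_Q\big|\nu_i(C_i)-u_i\big|
  =\lim\big|\E_{P_t}[\nu_i(C_i)]-u_i\big|=0.
\]
By continuity, $\nu_i(C_i)=u_i$ for all $i$ everywhere on the support of
$Q$. \qed

\begin{thebibliography}{99}
\bibitem{ABZ} R.~Aharoni, E.~Berger and R.~Ziv. Independent systems of
  representatives in weighted graphs. {\em Combinatorica}, 27, 2007.
\bibitem{Alon} N.~Alon. Splitting necklaces. {\em Advances in
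    Mathematics}, 63, 1987.
\bibitem{BFM} M.~Babaioff, U.~Feige and N.~Manaker Morag.
  Truthful-in-expectation mechanisms for MMS approximation.
  arXiv:2604.27211, 2026.
\bibitem{BM} S.~Br\^anzei and P.~B. Miltersen. A dictatorship theorem for
  cake cutting. In {\em IJCAI}, 2015.
\bibitem{BST} X.~Bu, J.~Song and B.~Tao. On existence of truthful fair
  cake cutting mechanisms. {\em Artificial Intelligence}, 319, 2023.
\bibitem{BT} X.~Bu and B.~Tao. Truthful and almost envy-free mechanism of
  allocating indivisible goods: the power of randomness. In {\em FOCS},
  2025.
\bibitem{CLPP} Y.~Chen, J.~K. Lai, D.~C. Parkes and A.~D. Procaccia.
  Truth, justice, and cake cutting. {\em Games and Economic Behavior},
  77, 2013.
\bibitem{CGG} R.~Cole, V.~Gkatzelis and G.~Goel. Mechanism design for
  fair division. In {\em EC}, 2013. arXiv:1212.1522.
\bibitem{DS} L.~E. Dubins and E.~H. Spanier. How to cut a cake fairly.
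  {\em American Mathematical Monthly}, 68, 1961.
\bibitem{GHH} A.~Graf, D.~G. Harris and P.~Haxell. Algorithms for
  weighted independent transversals and strong colouring. In {\em SODA},
  2021. arXiv:1907.00033.
\bibitem{HR} C.~R. Hobby and J.~R. Rice. A moment problem in $L_1$
  approximation. {\em Proceedings of the AMS}, 16, 1965.
\bibitem{MTW} M.~Ma, B.~Tao and F.~Wang. Truthful-in-expectation
  mechanism with constant maximin-share guarantee. arXiv:2609.35670,
  2026.
\bibitem{ML} V.~Menon and K.~Larson. Deterministic, strategyproof, and
  fair cake cutting. In {\em IJCAI}, 2017.
\bibitem{MT} E.~Mossel and O.~Tamuz. Truthful fair division. In
  {\em SAGT}, 2010. arXiv:1003.5480.
\bibitem{SH} E.~Segal-Halevi. Cake-cutting with different entitlements:
  how many cuts are needed? {\em Journal of Mathematical Analysis and
    Applications}, 480, 2019.
\bibitem{SW} W.~Stromquist and D.~R. Woodall. Sets on which several
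  measures agree. {\em Journal of Mathematical Analysis and
    Applications}, 108, 1985.
\bibitem{Var} V.~S. Varadarajan. On the convergence of sample probability
  distributions. {\em Sankhy\=a}, 19, 1958.
\end{thebibliography}

\end{document}
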